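\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Sharp thresholds for iterated leafy extensions,\\
and non-unimodal very well-covered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G^{k*}$ be obtained from a graph $G$ by attaching a leaf to every vertex, $k$ times in succession. Brown and Cameron proved that the independence polynomial of $G^{k*}$ is log-concave once $k$ exceeds a quantity that can be linear in the order $n$ of $G$. We prove that $k>\log_2\alpha(G)$ suffices. In the worst case, the number of iterations needed is $\log_2n-\log_2\log_2n+O(1)$ for log-concavity and $\log_2n-4\log_2\log_2n+O(1)$ for unimodality. In terms of the maximum degree $\Delta$, it is $(1/e+o(1))\Delta$ for both. The lower bounds disprove the conjecture of Levit and Mandrescu that very well-covered graphs have unimodal independence polynomials.
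\end{abstract}

\section{Introduction}

Let $G$ be a graph with $n\ge1$ vertices, independence number $\alpha$, maximum degree $\Delta$ and independence polynomial $I(G,x)=\sum_j i_jx^j$. Its \emph{leafy extension} $G^*$ is obtained by attaching a new leaf to each vertex. The graph $G^*$ is \emph{very well-covered}: each maximal independent set contains exactly half of its vertices. Write $G^{k*}$ for the $k$th iterated leafy extension, $k\ge1$, and put
\[
F_k(x)=I(G^{k*},x)=\sum_m s_mx^m .
\]
A polynomial is unimodal, or (strictly) log-concave, if its coefficient sequence is.

\subsection*{Previous results}
Levit and Mandrescu \cite{LM06} conjectured that every very well-covered graph has a unimodal independence polynomial. They proved this for independence number at most $9$ \cite{LM07}. The polynomial $F_1$ is unimodal if $\alpha(G)\le8$ (Chen and Wang \cite{CW}). It is log-concave if $I(G,x)$ is log-concave (Zhu \cite{Zhu}) or if $G$ is a forest (Levit \cite{Lev}). The conjecture is listed as open in \cite{Li}, and we know of no earlier counterexample.

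For iterated extensions of an arbitrary graph, the best result we know is the following theorem of Brown and Cameron \cite[Theorem 2.4]{BC}: \emph{$F_k$ is strictly log-concave whenever}
\[
k>M(G):=\max\left\{\frac{|\im z|/\sqrt3+|\re z|}{|z|^2}: I(G,z)=0\right\}.
\]
The numbers $-1/z$ sum to $n$, so $M(G)\ge n/\alpha$. Thus $M(G)$ can be linear in $n$, and it is not bounded by any function of $\alpha$. Brown and Cameron asked whether $F_k$ is in fact unimodal for every $k$.

\subsection*{New results}
Our first theorem replaces $M(G)$ by a logarithm.

\begin{theorem}\label{main}
Let $\beta=\min\{\alpha,\,(n+k)/(k+1)\}$.
\begin{enumerate}
\item[(a)] If $\beta\le2^k-1$, then $F_k$ is strictly log-concave. In particular, this holds whenever $k>\log_2\alpha$.
\item[(b)] If $\beta\le(k+1)^32^{k-8}$, then $F_k$ is unimodal.
\end{enumerate}
\end{theorem}

The second theorem contains that of Brown and Cameron. Let $\Omega$ be the multiset of those numbers $\omega=k-1/z$, with $z$ a root of $I(G,x)$, for which $|\arg\omega|\ge\pi/3$. Their hypothesis $k>M(G)$ gives $\re\omega>|\im\omega|/\sqrt3$ for every root, so it forces $\Omega=\emptyset$. Put $L_1=n-\alpha$, and $L_k=n2^{k-2}$ for $k\ge2$.

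\begin{theorem}\label{roots}
\begin{enumerate}
\item[(a)] If $\displaystyle\sum_{\omega\in\Omega}\frac{|\omega-1|^2}{|\omega|+\re\omega}\le L_k$, then $F_k$ is strictly log-concave.
\item[(b)] For each $0<c<e$ there is $k_0$ such that $F_k$ is strictly log-concave whenever $k\ge k_0$ and $\Delta\le ck$.
\end{enumerate}
\end{theorem}

No fixed number of iterations works for all graphs.

\begin{theorem}\label{counter}
The Levit--Mandrescu conjecture is false. For example, if $G$ is the join of $9840K_2$ and $3280K_{14}$, then $I(G^*,x)$ is not unimodal. Moreover, for every $k\ge1$ there are graphs $G$ for which $F_k$ has arbitrarily many peaks, and bipartite graphs $G$ for which $F_k$ is not unimodal.
\end{theorem}

In fact, Theorem~\ref{main} is optimal up to constant factors in $\beta$, and the constant $e$ in Theorem~\ref{roots} is optimal.

\begin{theorem}\label{sharp}
As $k\to\infty$, the least order, independence number and maximum degree of a graph $G$ for which $F_k$ fails to be log-concave, or unimodal, are as follows.
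\[
\begin{array}{l|ccc}
 & \text{least }n & \text{least }\alpha & \text{least }\Delta\\ \hline
F_k\text{ not log-concave} & \Theta(k2^k) & \Theta(2^k) & (e+o(1))k\\
F_k\text{ not unimodal} & \Theta(k^42^k) & \Theta(k^32^k) & (e+o(1))k
\end{array}
\]
\end{theorem}

Inverting these relations gives the worst-case iteration counts stated in the abstract, for graphs of order at most $n$ or of maximum degree at most $\Delta$.

The last column also explains why the improvement cannot be stated in terms of $M(G)$ alone. For $\Delta\ge3$, every root of $I(G,x)$ has modulus at least $1/(e\Delta)$ \cite{She,SS}, so $M(G)=O(\Delta)$. Hence no condition $k>f(M(G))$ with $f(M)=o(M)$ implies unimodality.

\subsection*{Sources of ideas}
Section~\ref{sec:main} reduces log-concavity to a variance bound at a fixed coefficient. Levit \cite{Lev} uses such a reduction, together with extension counting, for a single corona. Joins of unions of cliques go back to Alavi, Malde, Schwenk and Erd\H{o}s \cite{AMSE}. The bipartite examples in Theorem~\ref{counter} use the graphs of Bhattacharyya and Kahn \cite{BK}. Section~\ref{sec:degree} combines phase coexistence on random bipartite graphs \cite{DFJ,MWW} with gadgets that have nearly equal effective activities but different mean sizes, an idea from \cite{GSV}.

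\section{Preliminaries}

Put $N=n2^{k-1}$. Iterating $I(G^*,x)=(1+x)^nI(G,x/(1+x))$ gives \cite[Proposition 2.1]{BC}
\begin{equation}\label{formula}
F_k=\sum_{j=0}^n i_jP_j,\qquad
P_j(x)=x^j(1+kx)^{n-j}Q(x),\qquad
Q(x)=\prod_{\ell=1}^{k-1}(1+\ell x)^{n2^{k-\ell-1}}.
\end{equation}
The coefficient $p_{j,m}=[x^m]P_j$ is positive exactly when $j\le m\le N$. Since $G^{k*}$ has $2N$ vertices, $P_0'(0)=2N-n=n(2^k-1)$.

Let $P$ be a nonzero polynomial with nonnegative coefficients $c_m$. The \emph{law of $P$ at $x>0$} gives probability $c_mx^m/P(x)$ to $m$. If $P$ is real-rooted, this is the law of a sum of $\deg P$ independent Bernoulli variables. Write
\[
\mu(x)=\frac{xP_0'(x)}{P_0(x)}=\sum\frac{ax}{1+ax},
\]
where the sum is over the $N$ linear factors $1+ax$ of $P_0$. The function $\mu$ is increasing and concave. The law of $P_j$ at $x$ has
\begin{equation}\label{mean}
\text{mean }\ \mu(x)+\frac{j}{1+kx}\qquad\text{and variance at most }N/4 .
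\end{equation}

We use three classical facts.
\begin{itemize}
\item By Newton's inequalities, the elementary symmetric functions of $D$ positive numbers satisfy $e_{r-2}e_r<(1-1/r)e_{r-1}^2$ for $2\le r\le D$.
\item A product of strictly log-concave polynomials with positive coefficients is strictly log-concave. (Apply the Cauchy--Binet formula to their Toeplitz matrices.)
\item Every mode of a sum of independent Bernoulli variables is within distance $1$ of its mean (Darroch \cite{Dar}).
\end{itemize}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

Fix $m$ with $1\le m\le N$. For $0\le j\le\min(m,n)$, put $u_j=p_{j,m-1}/p_{j,m}$.

\begin{lemma}\label{ratios}
For $0\le j<\min(m,n)$,
\[
\frac{m-j-1}{m-j}\,u_j\le u_{j+1}\le u_j
\qquad\text{and}\qquad
(n-j)\frac{p_{j+1,m}}{p_{j,m}}\le\min\left\{\frac{n-j}{k},\frac{m-j}{2^k-1}\right\}.
\]
In particular, $(1-j/m)u_0\le u_j\le u_0$ for $0\le j\le\min(m,n)$.
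\end{lemma}

\begin{proof}
Write $P_j=x^j\prod_{i=1}^{N-j}(1+a_ix)$ with $a_1=k=\max_i a_i$. Then
\[
\sum_i a_i=n(2^k-1)-jk\ge(n-j)(2^k-1).
\]
Let $e_t$ be the elementary symmetric functions of the $a_i$, and let $e_t^{(i)}$ be those with $a_i$ omitted. Both are zero for $t<0$. With $r=m-j\ge1$, we have
\[
p_{j,m}=e_r,\qquad p_{j+1,m}=e^{(1)}_{r-1},\qquad
u_j=\frac{e_{r-1}}{e_r},\qquad u_{j+1}=\frac{e^{(1)}_{r-2}}{e^{(1)}_{r-1}}.
\]

A ratio $e_{t-1}/e_t$ is nonincreasing in each variable $a$. Indeed, it equals $(E_{t-1}+aE_{t-2})/(E_t+aE_{t-1})$, where the $E$'s are the elementary symmetric functions of the other variables, and $E_{t-2}E_t\le E_{t-1}^2$. Letting $a_1\to\infty$ gives $u_{j+1}\le u_j$.

The list omitting $a_i$ is obtained from the list omitting $a_1$ by increasing at most one entry. Hence
\[
e^{(i)}_{r-2}\le u_{j+1}e^{(i)}_{r-1}
\qquad\text{and}\qquad
e^{(i)}_{r-1}\ge e^{(1)}_{r-1}.
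\]
Multiply by $a_i$ and sum over $i$, using $\sum_i a_ie^{(i)}_{t-1}=te_t$. This gives
\[
(r-1)e_{r-1}\le u_{j+1}\,re_r
\qquad\text{and}\qquad
re_r\ge(n-j)(2^k-1)e^{(1)}_{r-1}.
\]
Together with $e_r\ge ke^{(1)}_{r-1}$, these are the remaining inequalities. The last assertion follows by telescoping.
\end{proof}

Let $J$ be a random variable with $\Pr(J=j)=\pi_j=i_jp_{j,m}/s_m$. Counting extensions of independent sets gives $(j+1)i_{j+1}\le(n-j)i_j$. So Lemma~\ref{ratios} yields
\[
(j+1)\pi_{j+1}\le\pi_j\min\left\{\frac{n-j}{k},\frac{m-j}{2^k-1}\right\}
\qquad(0\le j\le\min(m,n)),
\]
where the left side is zero at the last index. Summing gives $k\,\E J\le n-\E J$ and $(2^k-1)\E J\le m-\E J$. Multiplying by $j$ before summing gives $k\,\E[J(J-1)]\le\E[J(n-J)]$, that is, $(k+1)\E J^2\le(n+k)\E J$. Also $J\le\alpha$. Therefore
\begin{equation}\label{moments}
\E J\le\min\left\{\frac{n}{k+1},\frac{m}{2^k}\right\},\qquad \E J^2\le\beta\,\E J .
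\end{equation}

Put $W=1-u_J/u_0$. By Lemma~\ref{ratios} and \eqref{moments},
\begin{equation}\label{W}
0\le W\le\frac Jm,\qquad \E W\le2^{-k},\qquad
\frac{s_{m-1}}{s_m}=\E u_J=u_0(1-\E W).
\end{equation}

\begin{lemma}\label{criterion}
If $m\ge2$ and $m\,\E W^2+\E W\le1$, then $s_{m-2}s_m<s_{m-1}^2$.
\end{lemma}

\begin{proof}
For $j<m$, Newton's inequalities and Lemma~\ref{ratios} give
\[
\frac{p_{j,m-2}}{p_{j,m}}\le u_j^2-\frac{u_j^2}{m-j}\le u_j^2-\frac{u_0u_j}{m}.
\]
For $j=m$, the two outer expressions are zero. For $j=0$ the first inequality is strict, and $\pi_0>0$. Averaging over $J$, we obtain
\[
\frac{s_{m-2}}{s_m}-\left(\frac{s_{m-1}}{s_m}\right)^2
<\Var(u_J)-\frac{u_0\,\E u_J}{m}
\le u_0^2\left(\E W^2-\frac{1-\E W}{m}\right)\le0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
By \eqref{moments} and \eqref{W}, for every $2\le m\le N$,
\[
m\,\E W^2+\E W\le\frac{\E J^2+\E J}{m}\le\frac{\beta+1}{2^k}\le1.
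\]
Apply Lemma~\ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
By (a), we may assume $2^k-1<\beta\le(k+1)^32^{k-8}$. This forces $k\ge6$ and $n\ge64$, so $N\ge32n\ge2048$.

The ratio $u_0=p_{0,m-1}/p_{0,m}$ increases with $m$. Thus the conditions
\[
u_0\le1,\qquad 1<u_0<(1-2^{-k})^{-1},\qquad u_0\ge(1-2^{-k})^{-1}
\]
split $\{1,\dots,N\}$ into three consecutive intervals. By \eqref{W}, we have $s_{m-1}\le s_m$ on the first and $s_{m-1}\ge s_m$ on the third. It suffices to show that $s_{m-1}/s_m$ is increasing on the second. So fix $m$ in the second interval. Then $1<u_0<64/63$.

If $u_j>0$, the law of $P_j$ at $u_j$ is log-concave and gives equal positive mass to $m-1$ and $m$. Both are therefore modes. By Darroch's theorem and \eqref{mean},
\begin{equation}\label{darroch}
m-1\le\mu(u_j)+\frac{j}{1+ku_j}\le m.
\end{equation}
Taking $j=0$ gives $m\ge\mu(1)\ge N/2\ge16n$. By Lemma~\ref{ratios}, it follows that $u_j\ge15/16$ for all $j\le n$. Now \eqref{darroch} and the concavity of $\mu$ give
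\[
(u_0-u_j)\mu'(u_0)\le\mu(u_0)-\mu(u_j)\le1+\frac{16j}{15(k+1)}.
\]
The polynomial $P_0$ has $N/2$ factors $1+x$ and $N/4$ factors $1+2x$. Hence
\[
u_0\mu'(u_0)\ge\frac N2\cdot\frac{u_0}{(1+u_0)^2}+\frac N4\cdot\frac{2u_0}{(1+2u_0)^2}
\ge0.12N+0.05N>\frac N6,
\]
and so
\[
W\le\frac6N\left(1+\frac{16J}{15(k+1)}\right).
\]
By \eqref{moments}, $\E J^2/(k+1)^2\le\beta n/(k+1)^3\le N/128$. Consequently
\[
m\,\E W^2+\E W\le\frac{72}{N}\left(1+\frac{256}{225}\cdot\frac{N}{128}\right)+\frac1{64}
\le\frac{72}{2048}+0.64+\frac1{64}<1.
\]
Lemma~\ref{criterion} gives $s_{m-2}/s_{m-1}<s_{m-1}/s_m$, as required.
\end{proof}

\section{Proof of Theorem~\ref{roots}}

A conjugate pair of roots outside the Brown--Cameron sector can be compensated by factors $1+x$.

\begin{lemma}\label{pair}
Let $\omega$ be nonreal and let $L=\lfloor2|\omega-1|^2/(|\omega|+\re\omega)\rfloor$. Then $(1+\omega x)(1+\bar\omega x)(1+x)^L$ has positive coefficients and is strictly log-concave.
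\end{lemma}

\begin{proof}
Put $D=L+2$ and $\zeta=\omega-1$. For $0\le m\le D$, let $t=m/D$ and $h=t(1-t)$. Expanding with $1+\omega x=(1+x)+\zeta x$ shows that the coefficient of $x^m$ is $\binom Dmq_m$, where
\[
q_m=1+2\re\zeta\,\frac mD+|\zeta|^2\frac{m(m-1)}{D(D-1)}
=|1-t+\omega t|^2-\frac{h|\zeta|^2}{D-1}.
\]
Thus $q_0=1$ and $q_D=|\omega|^2$. Now let $0<m<D$. By the AM--GM inequality and the choice of $L$,
\[
|1-t+\omega t|^2\ge2h(|\omega|+\re\omega)\ge\frac{4h|\zeta|^2}{D-1}.
\]
So $q_m\ge3h|\zeta|^2/(D-1)>0$, and
\[
\frac{q_{m-1}+q_{m+1}}2=q_m+\frac{|\zeta|^2}{D(D-1)}\le q_m\left(1+\frac1{3Dh}\right).
\]
Since $1/(Dh)=1/m+1/(D-m)\le2$, we conclude that
\[
\frac{q_{m-1}q_{m+1}}{q_m^2}\le\left(1+\frac1{3Dh}\right)^2<1+\frac1{Dh}
<\left(1+\frac1m\right)\left(1+\frac1{D-m}\right)
=\frac{\binom Dm^2}{\binom D{m-1}\binom D{m+1}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{roots}]
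(a) By \eqref{formula},
\[
F_k(x)=(1+kx)^{n-\alpha}Q(x)\prod_{z}\bigl(1+(k-1/z)x\bigr),
\]
where $z$ runs over the roots of $I(G,x)$. The factor $(1+kx)^{n-\alpha}Q(x)$ is divisible by $(1+x)^{L_k}$. Real roots $z$ are negative, so $\Omega$ consists of nonreal conjugate pairs. By hypothesis, there are enough factors $1+x$ to apply Lemma~\ref{pair} to each of these pairs separately.

Every other conjugate pair gives a quadratic $1+2(\re\omega)x+|\omega|^2x^2$ with $2\re\omega>|\omega|$. All remaining factors are linear with positive coefficients. So $F_k$ is a product of strictly log-concave polynomials with positive coefficients.

(b) Bencs, Buys and Peters \cite[Theorem 1.1 and Section 1.1]{BBP} proved that there is an open set $\mathcal U\subset\mathbb C$ containing $[0,e)$ with the following property. For each compact $K\subset\mathcal U$ and all sufficiently large $d$, we have $I(G,z)\ne0$ whenever $\Delta(G)\le d+1$ and $dz\in K$.

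Apply this with $d=\lfloor ck\rfloor$ and $K$ a small closed neighbourhood of $[0,c]$. We obtain $\eta>0$ such that, for all large $k$ and all $G$ with $\Delta\le ck$, every root satisfies $\operatorname{dist}(kz,[0,1])\ge\eta$. The map $w\mapsto1-1/w$ is a homeomorphism of the Riemann sphere taking $[0,1]$ onto $(-\infty,0]\cup\{\infty\}$. Hence all the numbers $\omega/k=1-1/(kz)$ lie in a compact subset of $\mathbb C\setminus(-\infty,0]$ that depends only on $c$. Each term of the sum in (a) is therefore $O_c(k)$, and there are at most $n$ terms. For large $k$ the sum is at most $n2^{k-2}$.
\end{proof}

\section{Counterexamples of optimal order and independence number}

\begin{lemma}\label{separation}
Let $f_1,f_2$ be probability mass functions on $\mathbb Z$ with means $\mu_1,\mu_2$ and variances at most $\sigma^2$. Suppose that $\sigma\ge2$ and $\mu_2-\mu_1\ge8\sigma$. If $\max(f_1,f_2)\le f\le f_1+f_2$, then $f$ is not unimodal.
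\end{lemma}

\begin{proof}
By Chebyshev's inequality, $[\mu_i-2\sigma,\mu_i+2\sigma]$ has $f_i$-mass at least $3/4$. It contains at most $9\sigma/2$ integers, so $f\ge1/(6\sigma)$ at one of them. The interval $[\mu_1+3\sigma,\mu_2-3\sigma]$ has $f$-mass at most $2/9$ and contains at least $3\sigma/2$ integers. At one of them, $f\le4/(27\sigma)<1/(6\sigma)$.
\end{proof}

For given $n$ and $k$, let $T$ be the linear map $y^j\mapsto P_j$. It preserves coefficientwise inequalities and sends $I(G,y)$ to $F_k$. For positive integers $a,r$ with $ar\le n$,
\[
T\bigl[(1+ry)^a\bigr]=(1+(k+r)x)^a(1+kx)^{n-a}Q(x).
\]
Put $\lambda=x/(1+kx)$. This polynomial has value $P_0(x)(1+r\lambda)^a$ at $x$, and its law at $x$ has
\begin{equation}\label{component}
\text{mean }\ \mu(x)+\frac1{1+kx}\cdot\frac{ar\lambda}{1+r\lambda}
\qquad\text{and variance at most }\min\{N/4,\,2Nx\}.
\end{equation}
For the last bound, a factor $1+cx$ contributes at most $cx$ to the variance, and the coefficients $c$ sum to $n(2^k-1)+ar\le2N$.

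Let $G(b,r)$ be the join of $3bK_r$ and $bK_{7r}$. It has $n=10br$, $\alpha=3b$ and
\[
I(G(b,r),y)=(1+ry)^{3b}+(1+7ry)^b-1.
\]

\begin{proposition}\label{joins}
Let $k\ge1$ and $G=G(b,r)$.
\begin{enumerate}
\item[(a)] If $r=k+1$ and $b=205(k+1)^32^k$, then $F_k$ is not unimodal.
\item[(b)] If $r=2k$ and $b=2^{k+14}$, then $F_k$ is not log-concave.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A=T[(1+ry)^{3b}]$ and $B=T[(1+7ry)^b]$. Coefficientwise, $\max(A,B)\le F_k\le A+B$. Take $x=1/(r-k)$, so that $\lambda=1/r$ and $A(x)=B(x)=8^bP_0(x)$. By \eqref{component}, the means of the laws of $A$ and $B$ at $x$ differ by
\[
g=\frac{r-k}{r}\left(\frac{3b}2-\frac{7b}8\right)=\frac{5b(r-k)}{8r}.
\]

In (a), $x=1$. Take $\sigma^2=N/4=5b(k+1)2^k/4$. Then $g^2/\sigma^2=5\cdot205/16>64$, and Lemma~\ref{separation} applies to $f(m)=s_m/A(1)$.

In (b), $x=1/k$. Take $\sigma^2=2N/k=20b2^k$. Then $g^2/\sigma^2=80$, so the positive sequence $(s_mx^m)$ is not unimodal. Hence neither it nor $(s_m)$ is log-concave.
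\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
The explicit example is Proposition~\ref{joins}(a) with $k=1$. There
\[
I(G^*,x)=(1+x)^{55760}(1+3x)^{9840}+(1+x)^{62320}(1+15x)^{3280}-(1+x)^{65600}.
\]
The first two terms both equal $2^{75440}$ at $x=1$. Their laws have means $35260$ and $34235$, and variances at most $16400$.

For the other assertions, fix $k$ and take $x=1$, so that $\lambda=1/(k+1)$.

Fix $p$, and let $t\to\infty$ through multiples of $p!$. Let $G$ be the join of the graphs $G_q=(t/q)K_{(2^q-1)(k+1)}$ for $1\le q\le p$. The polynomials $T[I(G_q,y)]$ all have value $2^tP_0(1)$ at $1$. Their laws $f_q$ have variances $O(t)$ and means
\[
\mu(1)+\frac{t}{k+1}\cdot\frac{1-2^{-q}}q,
\]
which are pairwise $\Theta(t)$ apart. The sequence $f(m)=s_m/(2^tP_0(1))$ satisfies $\max_qf_q\le f\le\sum_qf_q$. By Chebyshev's inequality, within $O(\sqrt t)$ of each mean it takes a value at least a positive constant times $t^{-1/2}$. Its total mass is at most $p$, so it takes a value $O(1/t)$ in the middle third of each gap between consecutive means. For large $t$ it therefore has at least $p$ peaks, separated by strictly lower values.

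For the bipartite example, take disjoint sets $V_1,V_2,V_3$ of sizes $b-a,a,a$, as in \cite{BK}. Join $V_1$ completely to $V_2$, and join $V_2$ to $V_3$ by a perfect matching. Then
\[
I(G,y)=(1+2y)^a+(1+y)^b-(1+y)^a.
\]
So $\max(A,B)\le F_k\le A+B$, where $A=T[(1+2y)^a]$ and $B=T[(1+y)^b]$. Let $a\to\infty$ and $b=\lceil a\log(1+2\lambda)/\log(1+\lambda)\rceil$. Then $1\le B(1)/A(1)\le3/2$. The two laws have variances $O(a)$. By \eqref{component}, their means differ by $\Theta(a)$, because $y/((1+y)\log(1+y))$ is strictly decreasing for $y>0$. The argument of the previous paragraph gives two peaks.
\end{proof}

\section{Counterexamples of optimal degree}\label{sec:degree}

\begin{proposition}\label{degree}
Let $C>e$. For every sufficiently large $k$ there is a bipartite graph $G$ with $\Delta\le Ck$ for which $F_k$ is not unimodal.
\end{proposition}

\begin{proof}
We start from a bipartite graph in which a random independent set favours one of the two sides. We then attach trees so that both outcomes stay likely but have different sizes.

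Fix $c>e$ and $0<\varepsilon<1$ with $ce^\varepsilon+2e\varepsilon<C$. We shall choose constants $\delta$ and $\eta$, then take $k$ large, and finally let a size parameter $h$ tend to infinity.

\medskip\noindent\emph{Step 1: a variational problem.}
For $s,t\ge0$, put
\[
\varphi_\theta(s,t)=s\log\frac{ec}s+t\log\frac{ec}t-st+\theta t,
\qquad \Phi(\theta)=\max_{s,t\ge0}\varphi_\theta(s,t),
\]
with boundary values defined by continuity. We have $\varphi_0(s,t)/(s+t)\to-\infty$ as $s+t\to\infty$. So the maximum exists, and the supremum of $\varphi_0+\theta_1s+\theta_2t$ over any fixed nonempty set is a finite convex function of $(\theta_1,\theta_2)$. In particular, it is continuous.

The inward derivative of $\varphi_0$ is infinite on the boundary, so every maximiser is a critical point: $s=ce^{-t}$ and $t=ce^{-s}$. Then $\log s+ce^{-s}=\log c$. The derivative of the left side vanishes only when $se^{-s}=1/c$, hence at most twice. So there are at most three critical points. The diagonal one has $se^s=c>e$, so $s>1$, and its Hessian determinant $s^{-2}-1$ is negative. By symmetry, $\varphi_0$ therefore has exactly two maximisers, $(a,b)$ and $(b,a)$, with $a>b$.

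Put $\delta=\varepsilon(a-b)/20$. Let $U_1$ and $U_2$ be the open $\delta$-neighbourhoods of $(a,b)$ and $(b,a)$ in the quadrant, in the maximum norm. By continuity, we can fix $0<\eta<\varepsilon$ such that
\begin{equation}\label{outside}
\sup_{(s,t)\notin U_1\cup U_2}\varphi_\eta(s,t)<\Phi(-\eta).
\end{equation}
We also have
\begin{equation}\label{ends}
\begin{aligned}
\sup_{U_1}\varphi_\eta&\le\Phi(0)+\eta(b+\delta)<\Phi(0)+\eta a\le\Phi(\eta),\\
\sup_{U_2}\varphi_{-\eta}&\le\Phi(0)-\eta(a-\delta)<\Phi(0)-\eta b\le\Phi(-\eta).
\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 2: the core graph.}
Let $d=\lfloor ce^\varepsilon k\rfloor$. Take the union of $d$ independent uniformly random perfect matchings between sets $V_1,V_2$ of size $h$, merging parallel edges. Say that a set with $i$ vertices in $V_1$ and $j$ in $V_2$ has \emph{type} $(s,t)=(di/h,dj/h)$. The number $Z_{ij}$ of independent sets of this type satisfies
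\[
\E Z_{ij}\le\binom hi\binom hj(1-i/h)^{dj}
\le(d/c)^{i+j}\exp\left(\frac hd\varphi_0(s,t)\right).
\]
By Markov's inequality and a union bound, some outcome $H$ satisfies
\begin{equation}\label{upper}
(c/d)^{i+j}Z_{ij}\le2(h+1)^2\exp\left(\frac hd\varphi_0(s,t)\right)
\qquad\text{for all }i,j.
\end{equation}

Give the vertices of $V_1$ and $V_2$ activities $y_1$ and $y_2$, and weight each independent set by the product of its activities. The total weight is
\[
Z=\sum_{A\subseteq V_1}y_1^{|A|}(1+y_2)^{|V_2\setminus N_H(A)|}.
\]
Apply Jensen's inequality with a random set $A$ that contains each vertex independently with probability $p$. Since all degrees are at most $d$, this gives
\[
\frac1h\log Z\ge-p\log p-(1-p)\log(1-p)+p\log y_1+(1-p)^d\log(1+y_2).
\]
Suppose that $dy_1\to c$ and $dy_2\to ce^\theta$ as $k\to\infty$. With $p=s/d$, the right side multiplied by $d$ tends to $s\log(ec/s)+ce^{\theta-s}=\max_t\varphi_\theta(s,t)$. Choosing the best $s$, we get
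\begin{equation}\label{lower}
\frac dh\log Z\ge\Phi(\theta)-o(1)\qquad\text{as }k\to\infty,\text{ uniformly in }h.
\end{equation}

\medskip\noindent\emph{Step 3: attaching trees.}
Put $\ell=\lfloor\varepsilon k\rfloor$ and $q_\pm=\lfloor e(\varepsilon\pm\eta)k\rfloor$. Form $G$ from $H$ as follows. Attach $\ell$ leaves to each vertex of $V_1$. Join each $v\in V_2$ to the centres of $q_v$ new stars $K_{1,k+2}$, where $q_v\in[q_-,q_+]$ will be chosen below. The graph $G$ is bipartite, and for large $k$ it has $\Delta\le\max\{d+\ell,\,d+q_+,\,k+3\}\le Ck$.

Let $\lambda=1/(k+1)$. Choose an independent set $I$ of $G$ with probability proportional to $\lambda^{|I|}$, and let $S=I\cap V(H)$. Summing over the attached trees shows that the probability of $S$ is proportional to $\prod_{v\in S}y_v$, where
\[
y_v=\lambda(1+\lambda)^{-\ell}\quad(v\in V_1),\qquad
y_v=\lambda(1+\rho)^{-q_v}\quad(v\in V_2),\qquad
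\rho=\frac{\lambda}{(1+\lambda)^{k+2}}\sim\frac1{ek}.
\]
As $k\to\infty$, we have $dy_v\to c$ on $V_1$. On $V_2$, we have $dy_v\to ce^{\eta}$ if $q_v=q_-$, and $dy_v\to ce^{-\eta}$ if $q_v=q_+$.

Let $\mathcal E_i$ be the event that the type of $S$ lies in $U_i$. By \eqref{upper}, \eqref{lower} and monotonicity in the activities, there is a sequence $\xi_k\to0$, independent of $h$ and of the $q_v$, with the following property. The sets of type $(s,t)$ have total weight at most
\[
2(h+1)^2\exp\left(\frac hd\bigl(\varphi_\eta(s,t)+\xi_k(s+t)\bigr)\right),
\]
and all sets together have weight at least $\exp\bigl(\frac hd(\Phi(-\eta)-\xi_k)\bigr)$. If all $q_v=q_-$, we may replace $\Phi(-\eta)$ by $\Phi(\eta)$. If all $q_v=q_+$, we may replace $\varphi_\eta$ by $\varphi_{-\eta}$.

By the continuity noted in Step 1, the strict inequalities \eqref{outside} and \eqref{ends} survive the error terms $\xi_k$ for all large $k$. Fix such a $k$. There are only $(h+1)^2$ types, so as $h\to\infty$:
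\begin{itemize}
\item $\Pr(\mathcal E_1\cup\mathcal E_2)\to1$, uniformly in the choice of the $q_v$;
\item $\Pr(\mathcal E_1)\to0$ if all $q_v=q_-$, and $\Pr(\mathcal E_1)\to1$ if all $q_v=q_+$.
\end{itemize}
Pass from the first of these two choices to the second by adding one star at a time. Each step changes $\Pr(\mathcal E_1)$ by a factor of at most $1+\rho\le3/2$. So for large $h$ some choice has $1/3\le\Pr(\mathcal E_1)\le1/2$, and then also $\Pr(\mathcal E_2)\ge1/3$. Fix this choice.

\medskip\noindent\emph{Step 4: two peaks.}
Given $I$, let $X$ have the law of $P_{|I|}$ at $1$. Since $P_j(1)=\lambda^jP_0(1)$, equation \eqref{formula} gives $\Pr(X=m)=s_m/F_k(1)$.

Conditionally on $S$, the attached trees are independent. A leaf attached to an unoccupied vertex is occupied with probability $1/(k+2)$. Hence each star contributes mean exactly $1$ to $|I|$, whether or not its centre is occupied. It follows that
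\[
\E\bigl[\,|I|\bigm|S\,\bigr]=\text{const}+\gamma|S\cap V_1|+|S\cap V_2|,
\qquad \gamma=1-\frac{\ell}{k+2},
\]
where $0<\gamma\le1-\varepsilon/2$ since $k$ is large. The conditional variance of $|I|$ is $O_k(h)$, and $N=O_k(h)$. By \eqref{mean}, there is a nonrandom number $x_0$ such that $Y=(k+1)d(X-x_0)/h$ satisfies
\[
\E[Y\mid S]=\gamma s+t,\qquad \Var(Y\mid S)=O_k(1/h),
\]
where $(s,t)$ is the type of $S$.

On $\mathcal E_1$ this conditional mean is within $2\delta$ of $\gamma a+b$, and on $\mathcal E_2$ it is within $2\delta$ of $\gamma b+a$. These two points are $(1-\gamma)(a-b)\ge10\delta$ apart. By Chebyshev's inequality, each of the intervals of radius $3\delta$ around them contains $Y$ with probability at least $1/3-o(1)$, while the interval between them contains $Y$ with probability $o(1)$. Each of the three intervals corresponds to $\Theta_k(h)$ integer values of $X$. So for large $h$, some value of $X$ in the middle interval is less likely than a value on each side of it. Thus $F_k$ is not unimodal.
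\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
In the first two columns, the lower bounds follow from Theorem~\ref{main}. The upper bounds follow from Proposition~\ref{joins}, since $G(b,r)$ has $n=10br$ and $\alpha=3b$. The third column follows from Theorem~\ref{roots}(b) and Proposition~\ref{degree}, since positive log-concave sequences are unimodal.
\end{proof}

\end{document}
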